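\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\mult}{mult}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\textbf{Pfaffian representations of quartic threefolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

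\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every quartic hypersurface in complex $\PP^4$, whatever its singularities, is defined by the Pfaffian of an $8\times 8$ skew-symmetric matrix of linear forms. Linear Pfaffian representations were previously known to exist for all cubic threefolds and for smooth quartic threefolds.
\end{abstract}

\section*{Introduction}

A form $F\in\CC[x_0,\dots,x_4]$ of degree $d$, or the threefold $X\subset\PP^4$ that it defines, is \textit{Pfaffian} if $F=\Pf(M)$ for a $2d\times 2d$ skew-symmetric matrix $M$ of linear forms. The cokernel of $M$ is then a rank 2 Ulrich sheaf on $X$. By work of Beauville and Schreyer \cite{B}, a \textit{general} threefold of degree $d$ is Pfaffian exactly when $d\le 5$. A limit of Pfaffian representations may have zero Pfaffian, so this does not decide the question for any given threefold.

Smooth cubic threefolds are Pfaffian by \cite{MT} and \cite{B}, and Comaschi \cite{C} extended this to all cubic threefolds. The degenerations of their representations are studied in \cite{BBB}. In degree 4, the general case appears in \cite{B} and \cite{IM}. Brambilla and Faenzi \cite{BF} treated smooth quartics containing a line with normal bundle $\OO\oplus\OO(-1)$, and all smooth quartics are covered by Ciliberto, Flamini and Knutsen \cite[Theorem 1.3]{CFK}. We remove every hypothesis on the singularities:

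\begin{thm*}[Theorem \ref{main}] Every hypersurface of degree at most $4$ in $\PP^4$ is Pfaffian.
\end{thm*}

The statement is false in each degree $d\ge6$. The only degree left is $5$, which we do not settle.

The proof separates three classes of quartics:
\begin{itemize}
\item Quartics with at most compound Du Val (cDV) singularities.
\item Quartics with canonical singularities and a point that is not cDV.
\item Quartics with worse singularities, including cones and non-normal quartics.
\end{itemize}
For the first two classes the main tool is the Serre construction applied to an elliptic curve, an approach taken from \cite{MT}, \cite{C} and \cite{CFK}. The new difficulty is to find a suitable curve on a very singular quartic. The third class, and a few families in the second, are treated by writing down matrices.

The paper is organized as follows. Section 1 collects some Pfaffian identities and some facts on canonical threefolds. In section 2 we show that an unobstructed nondegenerate elliptic sextic on a crepant model of $X$ makes $X$ Pfaffian. Section 3 contains the explicit representations. In section 4 we obtain the sextic on a cDV quartic as a limit of sextics through three general points. In section 5 we construct it from a rational hyperplane section through a non-cDV point; as in \cite{C}, weak Del Pezzo surfaces supply the initial curve. Together these give:

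\begin{thm*}[Theorem \ref{canonical}] A quartic threefold with canonical singularities is Pfaffian.
\end{thm*}

In section 6 we reduce the remaining quartics to cases already treated.

\section{Preliminaries}

\subsection{Some Pfaffian identities}

In this subsection all matrices have linear entries, $I_k(\cdot)$ is the ideal of $k\times k$ minors, $x,z,l_i$ are nonzero linear forms, and $Q,Q',Q_i,N$ are quadrics.

\begin{lem}\label{shapes} A quartic form $F$ in five variables is Pfaffian in each of the following cases.
\begin{enumerate}
\item[(i)] $F\in I_3(\Phi)$, with $\Phi$ of size $5\times3$.
\item[(ii)] $F\in\det(K|\Psi)+zI_2(\Psi)$, with $K,\Psi$ of size $4\times2$.
\item[(iii)] $F\in\det(AB+zP)+z\,(\det A,\ zA_{ij},\ z^2)$, with $A,B,P$ of size $2\times2$.
\item[(iv)] $F=Q_1Q_2+\det\mat{B}{u}{v^T}{0}$, with $B$ of size $3\times 3$, $Q_1\in(u_1,u_2,u_3)$ and $Q_2\in(v_1,v_2,v_3)$.
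\item[(v)] $F=Q_1Q_2+l_1l_2N$ with $N$ of rank at most $4$, or $F=Q^2+x^2Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Pfaffian of $\mat{W}{\Phi}{-\Phi^T}{0}$ is the sum of the ten maximal minors of $\Phi$ with coefficients $\pm W_{ij}$.

(ii) Apply (i) to the matrix obtained by adding the row $(z,0,0)$ to $(\kappa|\Psi)$, where $\kappa$ is a column of $K$.

(iii) Apply (ii) to $(K|\Psi)=\mat{B}{zI}{-P}{A}$.

(iv) Write $Q_1,Q_2$ as Pfaffians of $4\times4$ matrices $M_1,M_2$ with first rows $(0,u^T)$ and $(0,v^T)$. Let $B'=\mat000B$. The Pfaffian of $\mat{M_1}{B'}{-B'^T}{M_2}$ is $Q_1Q_2\pm v^T\adj(B)u$. Multiplying $B$ by $\sqrt{-1}$ changes the sign.

(v) Every quadric surface contains a line, so we can choose $u,v$ as in (iv) with $u_1=l_1$ and $v_1=l_2$. Take $B=\mat000{B_0}$, where $B_0$ is a $2\times2$ matrix of determinant $-N$. Finally,
$Q^2+x^2Q'=(Q+xm)(Q-xm)+x^2(Q'+m^2)$, and $Q'+m^2$ is degenerate for some linear form $m$.
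\end{proof}

\subsection{Canonical quartic threefolds}

We use the following standard facts \cite[\S4.2, \S5.3, \S6.3]{KM}. An isolated surface double point is Du Val if its quadratic part has rank at least 2. If its equation is $u^2+\varphi(x,y)$ with $\varphi$ of order at least 3, it is Du Val unless the cubic part of $\varphi$ is a cube (possibly zero). If that cubic part is $x^3$, it is Du Val exactly when $\varphi$ contains one of the monomials $y^4,xy^3,y^5$. A threefold point is cDV if some hyperplane section through it is Du Val. Such a point is canonical and is not the centre of a crepant divisor.

Let $X$ be a quartic threefold with canonical singularities. There is a crepant projective birational morphism $\pi:Y\to X$ with $Y$ terminal. The threefold $Y$ is Gorenstein with finitely many singular points, $R\pi_*\OO_Y=\OO_X$, and $K_Y=-H$, where $H$ is the pullback of the hyperplane class. Degrees of curves on $Y$ are taken with respect to $H$.

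\begin{lem}\label{free} Consider an irreducible family of integral curves on $X$, of degree $e$ and geometric genus $g\le1$, passing through $k\ge1$ general points. Then $e\ge2k$. In particular $X$ is not covered by lines.

If $e=2k$, the family has dimension $2k$. Moreover the normalization $C$ of a general member is immersed in $Y_{sm}$, with semistable and globally generated normal bundle of slope $k+g-1$.
\end{lem}

\begin{proof}
If $g=k=1$ then $e\ge3$, so assume $k>g$. Take a resolution $\tilde Y\to Y$ with divisorial exceptional locus which is an isomorphism over $Y_{sm}$. Let $N$ be the normal sheaf of $C\to\tilde Y$. By generic smoothness, $H^0(N)\to N|_D$ is onto for a general effective divisor $D$ of degree $k$. A nonzero map $N\to\omega_C$ would give $g\ge k$, so $H^1(N)=0$. Hence
$$2k\le h^0(N/\mathrm{torsion})\le\chi(N)=-K_{\tilde Y}\cdot C\le e.$$
If $e=2k$, then $N$ has no torsion and $C$ misses the exceptional divisors, whose discrepancies are positive. Also $N(-D)$ has no cohomology, so $N$ is semistable of the stated slope. On a curve of genus $g\le1$ with $k>g$ this implies global generation.
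\end{proof}

\section{Ulrich sheaves and elliptic sextics}

\begin{prop}\label{criterion} Let $X$ have canonical singularities. Suppose that $C\subset Y_{sm}$ is a smooth elliptic curve of degree $6$, that $\pi(C)$ spans $\PP^4$, and that $H^1(N_{C/Y})=0$. Then $X$ is Pfaffian.
\end{prop}

\begin{proof}
We have $\det N_{C/Y}=\OO_C(H)$ and $H^2(\OO_Y(-H))=0$. The Serre construction therefore gives a vector bundle $\GG$ with
$$0\longrightarrow\OO_Y\overset{s}\longrightarrow\GG\longrightarrow\II_C(H)\longrightarrow0.$$
From this sequence, $h^0(\GG)=h^1(\GG)=1$ and $h^2(\GG)=h^3(\GG)=0$. The bundle $\GG^\vee=\GG(-H)$ has $h^0=h^1=0$, so it is acyclic by Serre duality. Evaluation at $s$ gives exact sequences
$$0\to\GG^\vee\to\mathcal End\,\GG\to\II_C\GG\to0,\qquad 0\to\II_C\GG\to\GG\to N_{C/Y}\to0.$$
Thus $H^2(\mathcal End\,\GG)=0$, and the map $H^1(\mathcal End\,\GG)\to H^1(\GG)$, $\xi\mapsto\xi\cdot s$, is onto. So $\GG$ is unobstructed, and $s$ does not extend along a general first order deformation.

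A general deformation $\GG'$ of $\GG$ consequently has no sections. By semicontinuity and $\chi(\GG')=0$, both $\GG'$ and $\GG'(-H)$ are acyclic. Since $H^1(\OO_Y)=0$ we have $\det\GG'=H$, so $\GG'(-2H)$ is acyclic by duality.

The complex $\EE=R\pi_*\GG'(H)$ on $\PP^4$ thus has $\EE(-1),\EE(-2),\EE(-3)$ acyclic. By Beilinson's theorem it is a direct sum of shifts of complexes $\OO(-1)^a\to\OO^b$. It vanishes off $X$, so each of these maps is injective with $a=b$, and its cokernel, if nonzero, is supported on all of $X$. As $\pi$ is birational, $\EE$ is a sheaf with a resolution
$$0\longrightarrow\OO_{\PP^4}(-1)^{8}\longrightarrow\OO_{\PP^4}^{8}\longrightarrow\EE\longrightarrow0.$$
It is reflexive of rank 2 on the normal variety $X$, so the wedge product gives a skew-symmetric isomorphism $\EE\simeq\EE^\vee(3)$. By \cite[Theorem B]{B}, an ACM sheaf on an integral hypersurface with such an isomorphism has a skew-symmetric minimal resolution. Its Pfaffian is $F$ up to a scalar.
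\end{proof}

\section{Special quartic threefolds}

The results of this section need no assumption on the singularities.

\subsection{Quartics singular along a line}

\begin{prop}\label{square} Let $x,y,z$ be independent linear forms, and let
$$F=Q^2+g(x,y,z)+n\,\delta(x,y),$$
where $Q\in(x,y,z)$ is a quadric, $n$ is linear and $\delta$ is a cubic. Then $F$ is Pfaffian.
\end{prop}

\begin{proof}
We may assume $\delta\ne0$, allowing $n=0$. If $\delta$ divides $g$, Lemma \ref{shapes}(v) applies, so assume it does not. Let $\Gamma\subset\PP^2$ be the curve $\delta=0$.

\textit{Step 1. There is a quadric $q(x,y,z)$ such that $g+q^2$ vanishes on no component of $\Gamma$ and contains a Cartier divisor $Z\subset\Gamma$ which has degree $2$ on each line of $\Gamma$ and lies on no conic.}

Arrange that $y\nmid\delta$, set $y=1$, and let $R=\CC[x]/(\delta)$. Choose $\lambda,\mu\in\langle1,x\rangle$ with $\mu$ invertible in $R$, and put $q=\epsilon^{-1/2}(z-\lambda)(z-\lambda+\mu)$. For small $\epsilon$, the polynomial $g+q^2\in R[z]$ has a monic quadratic factor
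$$h=(z-\lambda)^2+\epsilon\,(\rho\,(z-\lambda)+\rho')+O(\epsilon^2),\qquad \rho=\frac{g_z(x,1,\lambda)}{\mu^2}-\frac{2g(x,1,\lambda)}{\mu^3}.$$
Let $Z=\{h=0\}$. A conic through $Z$ would restrict to a nonzero scalar multiple of $h$. So it suffices to choose $\lambda,\mu$ with $\rho\notin\langle1,x\rangle$.

Suppose this is impossible, and set $r=g(x,1,\lambda)$. Rescaling $\mu$ shows that $r\in\mu^3\langle1,x\rangle+\delta\langle1,x\rangle$ for general $\mu$. Then $(r/\delta)''$ vanishes at the root of $\mu$, hence everywhere, so $\delta\mid r$. As this holds for every $\lambda$, we get $\delta\mid g$, a contradiction.

\textit{Step 2.} The scheme $Z$ has length 6 and lies on no conic. By Hilbert--Burch, its ideal is generated by the maximal minors of a linear $3\times4$ matrix, and we may take $\delta$ to be one of them. Hence $g+q^2=\det\tilde B$ for a $4\times4$ matrix $\tilde B$, linear in $x,y,z$, with a $3\times3$ submatrix $B$ of determinant $\delta$. This submatrix presents the line bundle $\OO_\Gamma(3)(-Z)$. So $B$ has corank one along $\Gamma$, and neither its left nor its right kernel is constant on a line of $\Gamma$.

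For $P\in\Gamma$ let $u$ span the left kernel of $B(P)$. The entries of $u^TB$ vanish together only at $P$, so there is a unique $v$, up to scale, with $u^TBv=0$. The entries of $Bv$ are then dependent, and vanish together at a single point $P'\in\Gamma$. The construction is symmetric, so $P\mapsto P'$ is a bijection. Choose $P$ so that $\tilde B$ is invertible at $P$ and $P'$.

After row and column operations within $B$, the vectors $u,v$ give a row and a column of $\tilde B$ which meet in a zero entry. The remaining entries of each have no common zero, so they span $\langle x,y,z\rangle$. Adding $n$ to the entry complementary to $B$ turns the determinant into $g+q^2+n\delta$. Now apply Lemma \ref{shapes}(iv) with $Q_1,Q_2=Q\pm q$.
\end{proof}

\begin{rmk}\label{binary} A form of bidegree $(1,3)$ in $(s,t;x,y)$ is congruent modulo $sx+ty$ to a product $n(s,t)\delta(x,y)$. By completing the square, Proposition \ref{square} therefore applies to every
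$$F=(sx+ty)^2+(sx+ty)q(x,y,z)+s\,\delta_1(x,y)+t\,\delta_2(x,y)+g(x,y,z).$$
\end{rmk}

For the rest of this section the coordinates are $x,z,w,s,t$. We put $\nn=(x,z,w)$ and denote by $\Sigma$ the line it defines. The point $p\in\Sigma$ is given by $s=0$.

\begin{prop}\label{rankone} Let $l,m$ be linear forms. If $F$ is congruent modulo $z\nn^2$ to $z^2m^2+x^3l+g(x,w)$ or to $zxm^2+x^3l$, then $F$ is Pfaffian.
\end{prop}

\begin{proof}
We use Lemma \ref{shapes}(ii) with $I_2(\Psi)=\nn^2$. In the first case let $\Psi$ have rows $(w,0)$, $(x,w)$, $(z,x)$, $(0,z)$. Let $K$ have rows $(l,m)+k_1$, $(-m,0)+k_2$, $k_3$, $(w,x)$, where the $k_i$ have entries in $\langle x,w\rangle$. Modulo $z\nn^2$,
$$\det(K|\Psi)\equiv z^2m^2+x^3l+\det\bigl(x^2k_1-xwk_2+w^2k_3,\ (w,x)\bigr),$$
and the last term is an arbitrary quartic in $x,w$.

In the second case let $\Psi$ have rows $(z,w)$, $(0,x)$, $(x,z)$, $(w,0)$, and let $K$ have rows $(w,-x)$, $(0,0)$, $(m,0)$, $(-l,m)$. Then $\det(K|\Psi)=zxm^2+x^3l$.
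\end{proof}

\subsection{Quartics containing a plane or a quadric}

For a quartic $G\in(x,z)^2$, write its restriction to the hyperplane $x=\lambda z$ as $z^2G_\lambda$. Thus $G_\lambda$ is a quadric in $z,w,s,t$.

\begin{prop}\label{plane} Let $G\in(x,z)^2$. The following quartics are Pfaffian.
\begin{enumerate}
\item[(a)] $F=G$, and every $F\in\nn^3$.
\item[(b)] $F=w^2\alpha+G$, where $\alpha\in(x,z)$, $G\in(z,x^3,w)$, and $G_\lambda|_\Sigma$ is nondegenerate for general $\lambda$.
\item[(c)] $F=zabw+G$, where $a,b\in\langle w,s\rangle$, the form $b$ is independent of each of $a$ and $w$, and the coefficient of $t^2$ in $G$ is $z^2$.
\item[(d)] $F=zw^3+G$, except possibly when, for general $\lambda$, the form $G_\lambda|_\Sigma$ has rank one and $\partial G_\lambda/\partial w$ vanishes at its zero.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal $\nn^3$ is $I_3$ of the banded $5\times3$ matrix whose columns are the shifts of $(x,z,w,0,0)^T$. In the other cases we apply Lemma \ref{shapes}(i) to
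$$\Phi=\begin{pmatrix}h_1&0&0\\0&h_2&0\\0&0&h_3\\\xi_1&\xi_2&\xi_3\\\gamma_1&\gamma_2&\gamma_3\end{pmatrix},$$
with pairwise independent $h_i\in\langle x,z\rangle$. For $\{i,j,k\}=\{1,2,3\}$, the ideal $I_3(\Phi)$ contains $h_jh_k(h_i,\xi_i,\gamma_i)$ and $h_k\Delta_{ij}$, where $\Delta_{ij}=\xi_i\gamma_j-\xi_j\gamma_i$. It suffices to find $D\in I_3(\Phi)$ such that
\begin{equation}\label{goal}
F-D=h_2h_3Q_1+h_1h_3Q_2+h_1h_2Q_3,\qquad Q_i\in(h_i,\xi_i,\gamma_i).
\end{equation}
Note that the products $h_jh_k$ generate $(x,z)^2$.

(a) Take $D=0$, and choose a line $\xi_i=\gamma_i=0$ on the quadric surface $h_i=Q_i=0$.

(b), (c) Write $F=ab\alpha+G$, with $a=b=w$ in case (b) and $\alpha=zw$ in case (c). Let $\alpha|_{x=\lambda z}=z\alpha_\lambda$. By (a) we may assume $\alpha\notin(x,z)^2$. We claim that for general $\lambda$ there are $\mu\in\CC$ and a linear form $\gamma$ with
\begin{equation}\label{line}
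G_\lambda+\mu ab\in(\xi,\gamma),\qquad \xi=\alpha_\lambda-\mu z.
\end{equation}
This says that the conic $G_\lambda+\mu ab$ in the plane $\xi=0$ is singular. Its discriminant is the determinant of the matrix of $G_\lambda+\mu ab$ bordered by $\xi$. In case (b) this has degree 3 in $\mu$, with leading coefficient proportional to the discriminant of $G_\lambda|_\Sigma$. In case (c) it has degree 4, with leading coefficient proportional to the discriminant of $ab$. So it has a root.

Choose two such values $\lambda_1,\lambda_2$, with data $\mu_i,\xi_i,\gamma_i$. Put $h_i=x-\lambda_iz$ for $i=1,2$, put $(h_3,\xi_3,\gamma_3)=(z,x,b)$, and let
$$D=a\,(h_2\Delta_{13}-h_1\Delta_{23})/(\lambda_1-\lambda_2).$$
Then $D\equiv ab\alpha$ modulo $(x,z)^2$. On $h_i=0$ we have $F-D=z^2(G_{\lambda_i}+\mu_iab+\lambda_ia\gamma_i)$, which gives the conditions on $Q_1,Q_2$ in (\ref{goal}). Modulo $(z,b)$,
$$x^2Q_3\equiv G-x^2a(\gamma_2-\gamma_1)/(\lambda_1-\lambda_2).$$
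In case (b) this gives $Q_3\in(z,x,b)$ at once. In case (c) the quadric $G|_{z=0}/x^2$ vanishes at $p$, so it lies in $(x,a,b)$. Also $\gamma_i(p)\neq0$, because $G_{\lambda_i}(p)\ne0$. By rescaling $\gamma_i$ and adding multiples of $\xi_i$ to it, we can make $\gamma_2-\gamma_1$ arbitrary modulo $(x,z,b)$. We can therefore arrange $Q_3\in(z,x,b)$.

(d) By (a) we may assume $G_\lambda|_\Sigma\ne0$ for general $\lambda$. Condition (\ref{line}), with $a=b=\alpha_\lambda=w$, can again be met. If $G_\lambda|_\Sigma$ has rank 2, the argument of (b) applies. If it has rank 1, take for $\xi=0$ the tangent plane to $G_\lambda$ at its zero on $\Sigma$.

Choose three values $\lambda_i$ and put $h_i=x-\lambda_iz$. Each $\gamma_i$ is nonzero on $\Sigma$. So $L_i=\{h_i=\xi_i=\gamma_i=0\}$ is a line of $X$ not contained in the plane $x=z=0$. Scale the $\gamma_i$ to take the value 1 at a general point $o\in\Sigma$, and add to each a general multiple of $\xi_i$.

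Modulo $(x,z)$ we then have $\Delta_{ij}\equiv\pm wm_k$. Here $m_k$ lies in the two-dimensional space $U\ni w$ of linear forms in $w,s,t$ vanishing at $o$. Either the $m_k$ are all nonzero multiples of $w$, or they are pairwise independent. In the latter case the map
$$U^3\to\langle x,z\rangle\otimes S^2U,\qquad (W_k)\mapsto\textstyle\sum h_kW_km_k$$
is injective, since no nonzero quadric is divisible by all three $m_k$. Hence it is bijective. In both cases $zw^2$ is in its image. We obtain $D=\sum\pm W_kh_k\Delta_{ij}$ with $F-D\in(x,z)^2$. Both $F$ and $D$ vanish on each $L_i$, which gives (\ref{goal}).
\end{proof}

\begin{prop}\label{families} Let $f_i,g_i$ denote forms of degree $i$ in $x,z,w,s$. The following quartics are Pfaffian.
\begin{enumerate}
\item[(A)] $F=t^2z^2+tf_3+f_4$, where $f_3\in(z,x^3)$ and $F\equiv z\,c(w,s)$ modulo $(x,z)^2$.
\item[(B)] $F=x^3g_1+z(tg_2+g_3)$, where $g_2\equiv xn$ modulo $(z,x^2)$, and $n$ is zero or a linear factor of $c=g_3|_{x=z=0}$.
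\item[(C)] $F=q^2+zg_3+tz^3$, where $q(x,w,s)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
In (A) and (B), if $c=0$ we use Proposition \ref{plane}(a). Otherwise $c$ has a simple factor, or we may take $c=w^3$.

(A) If $c$ has a simple factor, use Proposition \ref{plane}(c). If $c=w^3$, we may assume that we are in the exceptional case of Proposition \ref{plane}(d). The part of $F$ quadratic in $s,t$ is then $(tz+sh)^2$ with $h\in\langle x,z\rangle$. The part linear in $s,t$ is $wB_2+B_3$, with $B_i$ of degree $i$ in $x,z$. For general $(x:z)$, the form $B_2$ vanishes where $tz+sh$ does.

If $h$ and $z$ are independent, $tz+sh$ divides $B_2$ and Remark \ref{binary} applies. Otherwise $tz+sh=zm$ and $m$ divides $B_2$. Since $f_3\in(z,x^3)$, also $z$ divides $B_2$. Then Proposition \ref{rankone} applies.

(B) Suppose $c=w^3$ and that we are in the exceptional case of Proposition \ref{plane}(d). Since $F$ has no term in $t^2$, we get $F\equiv zhs^2+x^3g_1$ modulo $z\nn^2$, with $h\in\langle x,z\rangle$. Proposition \ref{rankone} applies, with $h$ in place of $x$ if $h$ and $z$ are independent.

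Now let $c=l_1l_2l_3$ with $l_1$ simple, ordered so that $n$ is a multiple of $l_1$ or $l_2$. Write $F=x^3g_1+zl_1l_2l_3+zxQ_1+z^2Q_2$. Then $Q_2(p)=0$, and
$$Q_1\equiv g_1l_3+al_1+bl_2 \pmod{x,z}$$
for linear forms $a,b$ with $a(p)b(p)=0$. Take $A=\mat x0{l_1}x$, $B=\mat x{l_2}0{g_1}$ and $P=\mat{l_3}{-a}{-b}{m}$. Then
$$\det(AB+zP)=x^3g_1+zl_1l_2l_3+zx(g_1l_3+al_1+bl_2+xm)+z^2(ml_3-ab).$$
Since $Q_2+ab$ vanishes at $p$, it lies in $(x,z,l_1,l_3)$. So Lemma \ref{shapes}(iii) applies for a suitable linear form $m$.

(C) If $q$ has rank 1, use (B). Otherwise put $c'=g_3|_{z=0}$. We look for $2\times 2$ matrices $A,B$ in $x,w,s$, both of determinant $q$, such that the entries of $A$ span $\langle x,w,s\rangle$ and $c'$ lies in the ideal $J$ generated by $q$ and the entries of $AB$. Lemma \ref{shapes}(iii) then applies.

If $q=xs$, take $A=\mat x0ws$ and $B=\mat xn0s$, so that $J=(x^2,xs,xw,s^2+wn)$. After a general change of $w$ in $\langle w,s\rangle$, we can choose $n$ so that $s^2+wn$ divides $c'|_{x=0}$.

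If $q=xs-w^2$, take $A=\mat xwws$ and $B=T\adj A$ with $T\in SL_2(\CC)$. A non-scalar diagonal $T$ gives $J=(xs,w^2,xw,sw)$, and $T=\mat1101$ gives $J=(x^2,xw,w^2,xs)$. In degree 3 these are the ideals of two distinct points and of a double point of the conic. Up to an automorphism of the conic, $c'$ vanishes on one of these two schemes.
\end{proof}

We will also need a fact about plane quartics.

\begin{lem}\label{ternary} A ternary quartic $g$ can be written as $q^2+l_1l_2N$, with $q,N$ quadrics, or as $u(v^3+u^2y)$ in suitable coordinates.
\end{lem}

\begin{proof}
Call a line a bitangent if $g$ restricts to a square on it, possibly zero. Two distinct bitangents give the first form, because the square roots can be chosen to agree at the common point. A product of two conics also has the first form: use a singular member of their pencil. So we may assume that $g$ has at most one bitangent, and hence a singular point $o=\{u=v=0\}$.

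If $o$ is a double point, write $g=y^2g_2+yg_3+g_4$. Each root of $g_3^2-4g_2g_4$ is a bitangent, so this sextic is a sixth power. Then $g$ splits into two factors linear in $y$. They are conics, since a line missing $o$ would be a second bitangent.

Otherwise $g=yg_3+g_4$. Each root of $g_3$ is a bitangent, so we may take $g_3=u^3$. If $u$ divides $g_4$ exactly once, we get the second form. If not, $g$ is a square modulo $u^2$.
\end{proof}

\section{Existence of elliptic sextics: cDV singularities}

\begin{lem}\label{general} A general quartic threefold contains a smooth elliptic sextic through three general points.
\end{lem}

\begin{proof}
By deformation theory, it suffices to find one quartic $X$ and one smooth elliptic sextic $C\subset X_{sm}$ with $H^1(N_{C/X}(-D))=0$ for an effective divisor $D$ of degree 3.

Use coordinates $x_i,y_i$ ($i=1,2,3$) with $y_1+y_2+y_3=0$, and put $q_i=x_jx_k+y_jy_k$. The conics $C_i=\{x_i=y_i=q_i=0\}$ form a triangle $C$. Let $F=\sum a_iq_i$ with general quadrics $a_i$; then $X$ is smooth along $C$.

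Parametrize $C_1$ by $(x_2,x_3,y_2,y_3)=(u^2,v^2,uv,-uv)$. The conormal bundle of $C$ in $\PP^4$, restricted to $C_1$, has basis $dq_1$, $dx_1$, $uv\,dy_1$. So $N_{C/X}|_{C_1}$ is the kernel of
$$(a_1,\ a_2v^2+a_3u^2,\ a_3-a_2):\ \OO_{\PP^1}(4)\oplus\OO_{\PP^1}(2)\oplus\OO_{\PP^1}(4)\to\OO_{\PP^1}(8).$$
For $a_1=u^4$, $a_2=u^3v$, $a_3=u^3v+v^4$, the twist of this map by $\OO(-2)$ is bijective on global sections. By openness and symmetry, $N_{C/X}|_{C_i}\simeq\OO_{\PP^1}(1)^2$ for all $i$.

Let $D$ consist of one point on each conic. Then $N_{C/X}(-D)$ is trivial on each component, so its sections are the fixed vectors of a monodromy matrix. Moving $D$ multiplies this matrix by an arbitrary scalar. Hence $N_{C/X}(-D)$ is acyclic for general $D$.

If $\mathfrak m$ is the ideal of a node, $\mathfrak mN_{C/X}$ is the direct image of a bundle on a chain of three rational curves, with restrictions $\OO^2,\OO(1)^2,\OO^2$. It has no $H^1$. So $C$ can be smoothed in $X$, and a nearby smooth curve has the required property.
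\end{proof}

\begin{thm}\label{cdv} A quartic threefold $X$ with at most cDV singularities is Pfaffian.
\end{thm}

\begin{proof}
The fibres of $\pi$ have dimension at most 1. Choose three very general points of $X$. Specializing the curves of Lemma \ref{general}, we get a connected subscheme of $X$ through these points with Hilbert polynomial $6m$. By stable reduction its components have geometric genus at most 1.

\textit{The limit is irreducible.} Suppose its components $C_j$ have degree $e_j$ and contain $k_j$ of the points. Lemma \ref{free} gives $6\ge\sum e_j\ge2\sum k_j\ge6$. So each component has multiplicity one, $e_j=2k_j$, and each point lies on just one component. Thus $C_j$ is determined by its $k_j$ points up to finitely many choices, and different components are independent general members of their families. The set $\pi^{-1}(C_1)$ has dimension 1. A second component has globally generated normal bundle, so it avoids this set. Connectedness now leaves a single component. Its normalization $C$ is immersed in $Y_{sm}$ with semistable normal bundle $N$ of slope $g+2$.

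\textit{The map $C\to\PP^4$ is an embedding.} We have $H^1(N(-\zeta))=0$ for every effective divisor $\zeta$ of degree 2. Hence, on our 6-dimensional family, evaluation at two distinct points is a smooth map to $Y\times Y$, and evaluation of a tangent direction is a smooth map to $\PP(T_{Y_{sm}})$. The pairs of points identified by $\pi$ have codimension at least 3. The tangent directions killed by $d\pi$ have codimension at least 2. So a general member meets neither set. The smooth curve $\pi(C)$ is obtained from the limit by discarding embedded points. Therefore $\chi(\OO_C)\le0$, and $C$ is elliptic.

\textit{The curve spans $\PP^4$.} Suppose a general member lies in a hyperplane $\lambda=0$. Differentiating, we see that $d\lambda:N\to\OO_C(H)$ sends $H^0(N)$ into the 4-dimensional space of linear forms on that hyperplane. This map is nonzero, since the tangent hyperplane at one general point of $X$ misses another. As $H^0(N)$ surjects onto the sum of three general fibres of $N$, its image has dimension at least 3. Such a system has at most one base point on the embedded curve, counted with multiplicity. So the image of $d\lambda$ has degree at least 5, and its kernel has degree at most 1. This gives $h^0(N)\le1+4$, whereas $h^0(N)=6$.

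Proposition \ref{criterion} now applies.
\end{proof}

\section{Existence of elliptic sextics: non-cDV singularities}

In this section $X=\{F=0\}$ has canonical singularities and a non-cDV point $p$. We choose coordinates so that $t$ is the only one not vanishing at $p$. The other four are coordinates on the $\PP^3$ of lines through $p$.

\begin{lem}\label{types} Either $F$ belongs to the family (A) of Proposition \ref{families}, or it has one of the following forms, where $f_3,f_4,q,g,G$ do not involve $t$:
\begin{enumerate}
\item[(I)] $F=tf_3+f_4$.
\item[(II)] $F=Q^2-g$, with $Q=tz+q$.
\item[(III)] $F=Q^2+tx^3+G$, with $Q=tz+q(x,y_1,y_2)$, $q_0:=q(0,y_1,y_2)\ne0$ and $G\in(x,z)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
A general hyperplane section through $p$ is normal and not Du Val. If $p$ is not a triple point, then $F=t^2z^2+tf_3+f_4$ and $f_3$ is a cube modulo $z$. If this cube is zero we get (II).

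Otherwise, after translating $t$ so that $q$ does not involve $z$,
$$F=Q^2+tx^3+g_4+xg_3+zg_3'+G,$$
with $g_4,g_3,g_3'\in\CC[y_1,y_2]$ and $G\in(x,z)^2$. Set $t=1$ and give $Q,x,y_1,y_2$ the weights $3,2,1,1$. The terms of weight less than 6 must vanish. This gives $g_4=0$, and then $xg_3-q_0g_3'=0$. We obtain (A) if $q_0=0$, and (III) otherwise.
\end{proof}

\subsection{Hyperplane sections through the singular point}

Following Reid \cite{R}, let $X'\to X$ be the blow-up of $p$ with weights $(1,1,1,1)$, $(2,1,1,1)$, $(3,2,1,1)$ in the three cases. The coordinate of weight 2 in case (II) is $z$. The weighted multiplicities of $F$ are $3,4,6$, so the blow-up is crepant. It avoids the singular points of the ambient blow-up, so its exceptional divisor is Cartier. It is normal because $X$ is canonical. We choose $Y$ dominating $X'$, and denote by $E$ the pullback of the exceptional divisor.

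A general hyperplane section $\bar S$ through $p$ pulls back to $E+S$. The system of surfaces $S$ is base point free in cases (I) and (II). In case (III) its only base point is $E\cap\{y_1=y_2=0\}$, where $X'$ and $S$ are smooth. So $S$ is smooth, lies in $Y_{sm}$, and has $K_S=-E|_S$. As $-E$ is $\pi$-nef, $S$ is the minimal resolution of the normal surface $\bar S$.

\begin{lem}\label{conics} The smooth conics through $p$ cover a dense subset of $X$.
\end{lem}

\begin{proof}
Since $X$ is not covered by lines, it suffices to find a line through a general point of $\PP^3$ over which $X$ contains a conic through $p$ dominating that line.

(I) The curve $f_3=f_4=0$ has degree 12 and arithmetic genus 19, so projection from a point does not embed it in a plane. Hence $f_3$ and $f_4$ have a common quadratic factor on some line through the point.

(II) We need a line on which $g$ is a square. If $y$ is the coordinate of the point, write $g$ as a square plus $yg_3+g_4$, and solve $g_3=g_4=0$ in $\PP^2$.

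(III) On the hyperplane $x=\lambda z$ we have
\begin{equation}\label{fibre}
F=(Q+\lambda^3z^2/2)^2-z^2T_\lambda,\qquad T_\lambda=\lambda^6z^2/4+\lambda^3q-G_\lambda.
\end{equation}
Here $T_\lambda$ is a quadric in $y_1,y_2,z$. Take a line on which it is a square.
\end{proof}

\begin{defn} Let $\sigma:S\to S_1$ be a birational morphism onto a weak Del Pezzo surface of degree 1, and put $C=\sigma^*(-K_{S_1})$. We call $\sigma$ \textit{admissible} if:
\begin{itemize}
\item $H\cdot C=4$ and $H-C$ is not effective.
\item Each positive-dimensional fibre is either a $(-1)$-curve of degree 2, or a chain $\Theta_1+\dots+\Theta_k$ in which $\Theta_k$ is a $(-1)$-curve of degree 1 and the others are $(-2)$-curves of degree 0.
\end{itemize}
\end{defn}

\begin{prop}\label{glue} If the general $S$ has an admissible morphism, then $X$ is Pfaffian.
\end{prop}

\begin{proof}
Take a general conic $R$ from Lemma \ref{conics}, a general point $r\in R$, a general $S$ through $r$, and the member $C$ of the pencil $|C|$ through $r$. By Lemma \ref{free}, $R$ lies in $Y_{sm}$ and has trivial normal bundle. Since $S\cdot R=2-E\cdot R\le1$, it meets $S$ only at $r$, and transversally. As $H-C$ is not effective, $\pi(C)$ spans a hyperplane. So the image of the sextic $W=C\cup R$ spans $\PP^4$.

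By Proposition \ref{criterion}, it suffices to show that $H^1(N_W)=0$ and that $W$ can be smoothed. Recall from \cite{HH} that the restriction of $N_W$ to a component is the normal bundle of that component, with simple poles allowed at the nodes in the direction of the other branch.

Suppose first that $\sigma$ does not blow up the base point of $|-K_{S_1}|$. Then $C$ is a smooth elliptic curve, and $N_C$ is an extension of line bundles of degrees 1 and 3. Thus $H^1(N_C)=0$, and also $H^1(N_W|_R(-r))=0$. It follows that the kernel of $N_W\to T^1_r$ has no $H^1$. This gives both assertions.

Suppose now that the base point is blown up. Then $C=C_0+\Theta$, where $C_0$ is a smooth elliptic curve moving in a pencil and $\Theta$ is a fibre of $\sigma$. Since $C_0$ has degree at least 3, its degree is exactly 3. So $\Theta=\Theta_1+\dots+\Theta_k$ is a chain, meeting $C_0$ at a point $r'\in\Theta_1$. Also $E\cdot C_0=0$.

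The image of $C_0$ is a plane cubic missing $p$. Its residual line misses $p$ too, since $p$ is singular on $X$. As $S$ varies, these lines form a family of dimension at least 2 which does not cover $X$. They therefore fill a plane $\Lambda\subset X$ with $p\notin\Lambda$. Blowing up $\Lambda$ is crepant, so we may choose $Y$ so that projection from $\Lambda$ is a morphism $\phi:Y\to\PP^1$. It is constant on $C_0$. It is not constant on $R$, which joins $p$ to a general point.

Now $N_{C_0}$ is an extension of line bundles of degrees 0 and 3, so $\mathrm{Hom}(N_{C_0},\OO)$ is spanned by $d\phi$. This map does not kill the direction of $R$ at $r$. Hence allowing a pole at $r$ alone kills $H^1(N_{C_0})$. Allowing a pole at $r'$ alone also kills it, since the degrees become 1 and 3. Moreover $N_W|_\Theta$ is trivial, being an extension of $\OO_\Theta(S)$ by $\OO_\Theta(C)$. As before, $H^1(N_W)=0$, and a general deformation of $W$ smooths both $r$ and $r'$.

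The elliptic component of this deformation specializes to $C_0+R+\Theta_1+\dots+\Theta_j$ for some $j\ge1$. As $S$ moves, $\Theta_j$ sweeps out a surface in a neighbourhood of $\Theta$. If $j<k$, the elliptic component would have local intersection number $1-2=-1$ with this surface, in which it is not contained. Hence $j=k$, and the deformation is smooth.
\end{proof}

In each of the three cases we now construct an admissible morphism, or else show directly that $F$ is Pfaffian. We denote by $\Pi\subset\PP^3$ the general plane corresponding to $\bar S$.

\subsection{Case (I)}

Since $\bar S$ is normal, the curves $f_3=0$ and $f_4=0$ in $\Pi$ have no common singular point. Their intersection $\Delta$ is thus a divisor of degree 12 in the smooth locus of a general curve $f_4+lf_3=0$. The surface $S$ is the blow-up of $\Pi$ in these twelve points, some of which may be infinitely near. For a factor $h$ of $f_3$, let $\Delta_h\le\Delta$ be the divisor it cuts.

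Suppose $D\le\Delta$ has degree 8, with no four points on a line and no seven on a conic. The blow-up $S_1$ of $D$ is then a weak Del Pezzo surface \cite{D}, and $S\to S_1$ is admissible. Indeed $H\cdot C=12-8=4$. If $H-C$ were effective, $\Delta-D$ would lie on a line. That line would be a component of $f_3=0$, and $D$ would lie on a conic.

By B\'ezout's theorem, it suffices to remove at most four points from $\Delta$ so that two conditions hold. First, no $\Delta_l$ with $l$ linear survives intact. Second, if $f_3$ has an irreducible quadratic factor $q$, at most six points of $\Delta_q$ remain. Breaking $\Delta_l$ at one of its points $P$ costs $1+\mult_P(\Delta-\Delta_l)$ removals. Note also that two curves transversal at $P$ cannot both cut $P$ with multiplicity at least 2. There is nothing to do if $f_3$ is irreducible. In the other cases, the families (B) and (C) below are those of Proposition \ref{families}, and congruences are up to scalars.

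\begin{itemize}
\item $f_3=zq$ with $q$ irreducible. If at most one point of $\Delta_q$ lies off $z=0$, then $f_4$ cuts on the quadric surface either four times a conic or eight lines. This divisor is a sum of four plane sections, so $F=qQ'+l_1l_2l_3l_4$ and Lemma \ref{shapes}(v) applies. Otherwise remove two such points. We can break $\Delta_z$ at cost at most 2, unless all its points are multiple in $\Delta_q$. That forces $q\equiv x^2$ and $f_4\equiv x^4$ modulo $z$, which is family (B).

\item $f_3=z^3$. A simple point of $\Delta_z$ costs 3. If there is none, $f_4$ is a square modulo $z$, which is family (C).

\item $f_3=z^2y$. If $f_4\equiv x^3l$ modulo $z$, or $f_4\equiv z^4$ modulo $y$, we are in family (B). Otherwise $\Delta_y$ has a point off $z=0$, of cost 1. Also $\Delta_z$ has a point off $y=0$ of multiplicity at most 2, of cost at most 3.

\item $f_3$ is a product of three distinct factors in a pencil. Each can be broken at cost 1, unless for one of them, say $z$, we have $f_4\equiv x^4$ and $f_3/z\equiv x^2$ modulo $z$. This is family (B).

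\item $f_3=xyz$ with $x,y,z$ independent. A factor costs 1 unless its divisor is supported at vertices of the triangle, and in that case it costs 2. So we are done unless two factors, say $y$ and $z$, are of the second kind. Then $f_4$ is a monomial in $x,y$ modulo $z$, and a monomial in $x,z$ modulo $y$. At the vertex $y=z=0$, one of the two divisors, say $\Delta_z$, has multiplicity at most 1. So $F=x^3l+z(txy+g_3)$ with $l\in\{x,y\}$, and $y$ divides $g_3|_{x=z=0}$. This is family (B).
\end{itemize}

\subsection{Case (II)}

The quartic $g$ is reduced, because $X$ is normal.

\textit{We may assume that $\bar S$ contains a smooth conic through $p$.} By the proof of Lemma \ref{conics}, such conics lie over a two-dimensional family of lines covering $\PP^3$, on which $g$ is a square. A general plane contains a general member, unless all members pass through one point. In that case $g$ is a cone with this vertex, since a general line through a point meets a reduced surface transversally elsewhere.

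If $g$ is a cone we apply Lemma \ref{ternary}. If $g=q'^2+l_1l_2N$, then $F$ is Pfaffian by Lemma \ref{shapes}(v). So let $g=u(v^3+u^2y)$. If the conic $Q=u=v=0$ is smooth, the quadric surface $Q=u=0$ is irreducible, lies in $X$, and is smooth at $p$. It provides the desired conic. Otherwise $Q\in(u,v,n)$ for a linear form $n$, and Lemma \ref{shapes}(iv) applies because
$$\det\begin{pmatrix}-n&v&y&v\\u&0&v&n\\0&0&0&u\\v&u&n&0\end{pmatrix}=-u(v^3+u^2y).$$

\textit{Construction of $\sigma$.} Projection from $p$ makes $S$ a resolution of the double plane $S_0=\{\eta^2=g|_\Pi\}$. Let $L$ be the pullback of a line of $\Pi$. The system $|H|$ is spanned by $\eta-q$ and the multiples of $z$ by linear forms. Its base scheme $\Delta=\{z=0,\ \eta=q\}$ has length 4 and embeds in the line $z=0$. It lies in the smooth locus of $S_0$, since otherwise $\bar S$ would be singular along a line. As $K_S=L-H$, the map $S\to S_0$ is crepant away from $\Delta$. So $S$ is the blow-up of $\Delta$ on a weak Del Pezzo surface $\tilde S_0$ of degree 2.

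The conic gives a $(-1)$-curve $e\subset S$ with $L\cdot e=1$ and $H\cdot e=2$. It is therefore disjoint from the curves over $\Delta$. Choose $\Delta'\subset\Delta$ of length 2. Let $S_1$ be obtained from $\tilde S_0$ by contracting $e$ and blowing up $\Delta'$. This is a weak Del Pezzo surface of degree 1 provided that $\Delta'$ lies on no $(-1)$-curve of $\tilde S_0$. In that case $S\to S_1$ is admissible. Indeed $H\cdot C=2+1+1$. Also $H-C$ is not effective, because the line under $e$ differs from $z=0$ and so contains no length 2 subscheme of $\Delta$.

A $(-1)$-curve containing a length 2 subscheme of $\Delta$ is a component of $\{z=0\}$. There are at most two such curves, each contains only one such subscheme, and they exist only if $g\equiv q'^2$ modulo $z$ for some $q'$. If $\Delta$ has no point of multiplicity at least 3, it has at least three subschemes of length 2, so a suitable $\Delta'$ exists. In the remaining case $(q-q')(q+q')\equiv x^3l\not\equiv0$ modulo $z$. Then $q\in(x,z)$, and $F$ belongs to family (A).

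\subsection{Case (III)}

Write $\Pi$ as $y_2=\alpha y_1+\beta x+\gamma z$. Let $d(\lambda)$ be the discriminant of the restriction to $\Pi$ of the quadric $T_\lambda$ in (\ref{fibre}). It is the value of the quadratic form $\adj T_\lambda$ at $(\alpha,-1,\beta\lambda+\gamma)$. It has degree 9 in $\lambda$, with leading coefficient $q_0(1,\alpha)/4$.

\textit{The polynomial $d$ has at least two distinct roots.} Suppose it has a single root $\lambda_0$ for general $\Pi$. For fixed $\alpha$, the coefficients of $d$ have degree at most 2 in $\beta,\gamma$. Then $\lambda_0$ is a polynomial in $\beta,\gamma$ whose ninth power has degree at most 2. So $d$ does not depend on $\beta,\gamma$, and the last row of $\adj T_\lambda$ vanishes.

Thus $T_\lambda$ has rank 2, with kernel spanned by a vector $(v_1(\lambda),v_2(\lambda),0)$ of coprime polynomials, and $d=\rho(\lambda)(\alpha v_1-v_2)^2$. The polynomial $\rho$ has odd degree, hence a root. So $\alpha v_1-v_2$ has no root that moves with $\alpha$, and $v=(v_1,v_2)$ is constant. Differentiating (\ref{fibre}) in the direction $v$ gives $x^3\partial_vq=z\,\partial_vG$. As $q$ does not involve $z$, both sides vanish. So $X$ is a cone, which is not canonical. This proves the claim.

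By (\ref{fibre}), two distinct roots $\lambda_1,\lambda_2$ give smooth conics in $\bar S$, lying in distinct planes and meeting only at $p$. Their strict transforms $e_1,e_2$ meet $E$ transversally at points where $x/z=\lambda_i$. So they are disjoint $(-1)$-curves on $S$.

On $X'$, the exceptional curve of the hyperplane section is a Weierstrass curve in $\PP(3,2,1)$. It is irreducible, with at most one singular point. Hence $Z=E|_S$ consists of its strict transform $Z_0$, with $Z\cdot Z_0=-1$, and of curves over that point, which are orthogonal to $Z$. At least one of the $e_i$ meets $Z_0$. Therefore $C=Z+e_1+e_2$ is nef, with $C^2=1$ and $H\cdot C=4$. The class $H-C$ is not effective, because the two conics are not coplanar. So the contraction of $e_1$ and $e_2$ is admissible.

\medskip
Together with Theorem \ref{cdv}, Lemma \ref{types} and Proposition \ref{glue}, the three cases prove:

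\begin{thm}\label{canonical} A quartic threefold with canonical singularities is Pfaffian.
\end{thm}

\section{Non-canonical quartic threefolds and cones}

Forms of degree at most 2 in five variables are Pfaffian, and so are all cubic forms by the main theorem of \cite{C}. Block sums then give all reducible quartics. From now on $F$ is irreducible.

\subsubsection*{Cones}

\begin{prop}\label{cones} If $X$ is a cone, it is Pfaffian.
\end{prop}

\begin{proof}
Suppose $F$ does not involve $t$, and let $c$ be a general cubic in the other four variables. By Bertini's theorem, $F+tc$ is singular only at the finitely many points where $t=c=dF=0$. Its quadratic part has rank at least 2 there. So $F+tc$ is Pfaffian by Theorem \ref{cdv}. Now set $t=0$.
\end{proof}

\subsubsection*{Non-normal quartic threefolds}

\begin{prop}\label{nonnormal} If $X$ is not normal, it is Pfaffian.
\end{prop}

\begin{proof}
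The threefold $X$ is singular along an irreducible surface $V$. A general plane section shows that $\deg V\le3$. If $V$ is a plane, use Proposition \ref{plane}(a). If $V=\{x=q=0\}$ is a quadric, then $F\in(x,q)^2$. So $F=Q^2+x^2Q'$, and Lemma \ref{shapes}(v) applies.

If $\deg V=3$, then $V$ spans $\PP^4$, since otherwise $X$ would contain a hyperplane. So $V$ is a cubic scroll, possibly a cone, cut out by the minors $q_1,q_2,q_3$ of a linear $2\times3$ matrix. A general fibre of the map $(q_1:q_2:q_3)$ is a plane meeting $V$ in a reduced conic. On this plane $F$ is a multiple of the square of the conic. Hence $F$ is a rational function of the $q_i$. No divisor is contracted to a point, so $F$ is a quadratic form in the $q_i$. It has rank 3, as $F$ is irreducible. After column operations, $F$ is the resultant of the two binary quadrics whose coefficients are the rows of the matrix. This is a $4\times4$ determinant, hence Pfaffian by Lemma \ref{shapes}(ii).
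\end{proof}

\subsubsection*{Normal quartic threefolds with non-canonical points}

\begin{prop}\label{noncanonical} If $X$ is normal and not canonical, it is Pfaffian.
\end{prop}

\begin{proof}
For Gorenstein singularities, canonical is equivalent to rational. Ishii \cite{I} proved that a normal projective threefold with ample invertible anticanonical sheaf, whose non-rational locus is finite and nonempty, is a projective cone over a normal K3 or abelian surface. The rulings have anticanonical degree 1, so for a quartic they are lines, and Proposition \ref{cones} applies.

We may therefore assume that $X$ is non-canonical along an irreducible curve $\Sigma$. No hyperplane section is then Du Val at a point of $\Sigma$.

A normal quartic surface has at most two points that are not Du Val (cf.\ \cite{U}). Indeed, if there is one, its minimal resolution is ruled, and $-K$ is effective with one connected component over each such point. Each of these components has $h^1(\OO)>0$, so it meets a general fibre of the ruling, on which $-K$ has degree 2. Thus $\Sigma$ is a conic or a line.

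\textit{$\Sigma=\{x=y=q=0\}$ is a conic.} Here $F\in(x,y,q)^2$, and its quadratic part along $\Sigma$ has rank at most 1. If $q^2$ did not occur, this would force $F\in(x,y)^2$, contrary to normality. Completing the square, we get $F=Q^2+G$ with $G\in(x,y)^3$. The cubic part of $G$ depends linearly on the point of $\Sigma$ and is always a cube. A twisted cubic contains no line or conic, so $G=x^3l+g(x,y)$ in suitable coordinates. If $l\in\langle x,y\rangle$, then $G$ is a product of linear forms. Otherwise $g$ contains neither $y^4$ nor $xy^3$, so $x^2$ divides $G$. In both cases Lemma \ref{shapes}(v) applies.

\textit{$\Sigma=\{x=y=z=0\}$ is a line.} Write $F=F_2+F_3+F_4$, where $F_i$ has degree $i$ in $x,y,z$ and degree $4-i$ in $s,t$. If $F_2=0$, use Proposition \ref{plane}(a). Otherwise $F_2$ has rank 1 for general $(s,t)$, which leaves two possibilities.

Suppose $F_2=(sx+ty)^2$. The surface $sx+ty=0$ in $\PP^1\times\PP^2$ is the blow-up of a point of $\PP^2$. On it, $F_3$ either vanishes or cuts a triple point on the general fibre over $\PP^1$. In the second case its divisor is three times the exceptional curve plus four fibres, or three times a line missing the point plus one fibre. In all cases $F_3\equiv n(s,t)\,\delta$ modulo $sx+ty$, where $\delta$ is a cubic in two linear combinations of $x,y,z$. Complete the square and apply Proposition \ref{square}.

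Suppose $F_2=z^2a(s,t)$. Modulo $z$, the form $F_3$ is a cube for every $(s,t)$, so we may write $F_3\equiv x^3l(s,t)$. If $a$ is a square, Proposition \ref{rankone} applies. Let $a$ be nondegenerate. We claim that the coefficient $c$ of $y^4$ in $F$ can be taken to be zero. If $l=0$, choose for $x$ a factor of $F_4|_{z=0}$. If $l\ne0$, let $b(s,t)$ be the coefficient of $zy^2$. After completing the square in $z$, the coefficient of $y^4$ is $c-b^2/4a$, and it must vanish. As $a$ is not a square, $c=0$. Now $F$ has the form of Proposition \ref{plane}(b), with $w=y$ and $G_\lambda|_\Sigma=a$.
\end{proof}

Theorem \ref{canonical} and Propositions \ref{nonnormal} and \ref{noncanonical} cover all irreducible quartics. We have proved:

\begin{thm}\label{main} Every hypersurface of degree at most $4$ in $\PP^4$ is Pfaffian.
\end{thm}

\end{document}
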